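\documentclass[a4paper]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Generalized symmetries of the extended $K(m,n,p)$ equation\\ and of its analogues of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the equations $u_t=\sum_{j=0}^N D_x^jf_j(t,x,u)$ of order $N\geq4$ that admit a generalized symmetry other than a point one. Locally, such an equation is linear or point equivalent to $u_t=(u^{-2/3})_{xxxxx}$. In particular, we find all symmetry integrable fifth-order extended $K(m,n,p)$ equations with real exponents and show that the others have only point symmetries.
\end{abstract}

\section{Introduction}
The extended $K(m,n,p)$ equation
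\begin{equation}\label{kmnp}
u_t=a(u^p)_{xxxxx}+b(u^n)_{xxx}+c(u^m)_x+f(u)
\end{equation}
is Dey's compacton equation \cite{dey} with a source term added. We study it as a member of the class
\begin{equation}\label{eq}
u_t=F,\qquad F=\sum_{j=0}^N D_x^jf_j(t,x,u),\qquad g:=\frac{\partial f_N}{\partial u}\neq0,
\end{equation}
where $D_x$ is the total derivative and the $f_j$ are arbitrary smooth functions. This class also contains the Rosenau--Hyman $K(m,n)$ equation \cite{rh}, its analogues of any order \cite{dk}, and their versions with dissipation or variable coefficients.

An equation is called symmetry integrable if it has generalized symmetries of arbitrarily high order, see e.g.\ \cite{mss,olver}. Va\v{s}\'\i\v{c}ek \cite{vas} proved that \eqref{kmnp} with integer exponents, $a\ne0$ and $p\neq1,-4$ has no symmetries of order above five. (One must also assume $p\ne0$, to exclude the KdV equation.) His result leaves out $p=1,-4$, noninteger exponents and the symmetries of order at most five. For $p=n=1$, $f=0$ the symmetries were found in \cite{vas2}, and the third-order $K(m,n)$ equations were treated in \cite{vod,heer}.

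The general classifications known to us do not cover \eqref{eq}. They concern equations of low order with constant leading coefficient, see the survey \cite{ms}, or homogeneous polynomial equations \cite{sw}. For a nonconstant leading coefficient there are partial results, see \cite{bm} and references therein.

One nonlinear integrable equation \eqref{eq} of order five is well known:
\begin{equation}\label{kd}
u_t=(u^{-2/3})_{xxxxx}.
\end{equation}
It is due to Konopelchenko and Dubrovsky \cite{kd}, see also \cite{dp}. Its variant $u_t=(D_x^5-5D_x^3+4D_x)u^{-2/3}$ belongs to the Degasperis--Procesi hierarchy \cite{dhh,qiao}.

We prove below that for $N\geq4$ this is essentially the only nonlinear equation \eqref{eq} with even one symmetry that is not a point symmetry. The order of that symmetry and its dependence on $t$ and $x$ are unrestricted.

\section{Main result}
We write $D=D_x$ and $u_j=D^ju$. The $f_j$ are defined on a \emph{box} $U=I_t\times I_x\times I_u$, a product of open intervals, and $g$ vanishes nowhere on $U$. A \emph{differential function} on $U$ is a smooth function of $(t,x,u)\in U$ and of finitely many $u_j$, each ranging over an open interval. Its Fr\'echet derivative is $P_*=\sum_j(\partial P/\partial u_j)D^j$.

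A \emph{symmetry} of \eqref{eq} is a differential function $Q$ with $Q_t+Q_*F-F_*Q=0$. If
\[
Q=\tau(t)F+\sigma(t,x,u)u_1+\eta(t,x,u),
\]
then $Q$ is the characteristic of a point symmetry. Otherwise we call $Q$ a \emph{higher symmetry}. The class \eqref{eq} is preserved by the transformations
\begin{equation}\label{tr}
\tilde t=T(t),\qquad \tilde x=X(t,x),\qquad \tilde u=A(t,x)u+B(t,x),\qquad \dot TX_xA\neq0.
\end{equation}

\begin{theorem}\label{t1}
Let $N\geq4$, and suppose that \eqref{eq} is not linear on any open subset of $U$. The following statements are equivalent:
\begin{itemize}
\item[(i)] on some box in $U$ the equation has a higher symmetry;
\item[(ii)] on some box in $U$ it has symmetries of arbitrarily high order;
\item[(iii)] $N=5$, and on some box in $U$ a transformation \eqref{tr} takes it to \eqref{kd}.
\end{itemize}
\end{theorem}

Here ``linear'' means that all the $f_j$ are affine in $u$. For autonomous equations the answer is global and explicit.

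\begin{theorem}\label{t2}
Let $N\geq4$ and $f_j=f_j(u)$. Equation \eqref{eq} has a higher symmetry on $U$ only if it is linear or has the form
\begin{equation}\label{aut}
u_t=\Bigl(aD^5+bD^3+\frac{4b^2}{25a}D\Bigr)|u-u_*|^{-2/3}+\theta u_x+\mu(u-u_*)
\end{equation}
with constants $a\neq0$, $b$, $\theta$, $\mu$ and $u_*\notin I_u$. Conversely, these equations have symmetries of arbitrarily high order near every point of $U$.
\end{theorem}

\begin{corollary}\label{cor}
Consider \eqref{kmnp} for $u>0$, with real $m,n,p$, smooth $f$ and $ap\neq0$. Suppose that it is nonlinear. It is symmetry integrable if $p=-2/3$, $f=\mu u$ with a constant $\mu$, and either
\[
m=n=-\tfrac23,\quad 25ac=4b^2,\qquad\text{or}\qquad bn=cm(m-1)=0.
\]
In every other case, and in particular for all integer exponents, it has only point symmetries.
\end{corollary}

\section{Preliminaries}
Our tools are the symbolic method of Gel'fand and Dikii, as developed in \cite{sw,mnw}, and the calculus of formal series \cite{mss,olver}.

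\paragraph{Weights and symbols.}
Give $u_j$ the weight $j$. Let $\PP_d$ be the space of polynomials in $u_1,u_2,\dots$ of weight at most $d$ with coefficients smooth on $U$. Then $F\in\PP_N$, and the total derivative $D_tP=P_t+P_*F$ maps $\PP_d$ to $\PP_{d+N}$. For $d\geq0$,
\begin{equation}\label{int}
Dh\in\PP_{d+1}\quad\Longrightarrow\quad h\in\PP_d.
\end{equation}
Indeed, if $h$ has order $j\geq1$, then $\partial h/\partial u_j=\partial(Dh)/\partial u_{j+1}\in\PP_{d-j}$, so subtracting an element of $\PP_d$ lowers the order of $h$.

The $r$th \emph{symbol} of $P\in\PP_d$ is the symmetric polynomial
\[
P^{(r)}=\sum_{i_1,\dots,i_r\geq0}\frac{\partial^rP}{\partial u_{i_1}\cdots\partial u_{i_r}}\bigg|_{u_1=u_2=\dots=0}\xi_1^{i_1}\cdots\xi_r^{i_r}.
\]
It has degree at most $d$, and its coefficients are functions on $U$. For $S\subset\{1,\dots,r\}$ put $\xi_S=\sum_{i\in S}\xi_i$; we write $\xi_{12}=\xi_1+\xi_2$ and so on. By the Leibniz rule, $(DP)^{(r)}=(\xi_{1\dots r}+\partial_x)P^{(r)}$ and
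\begin{equation}\label{comp}
(P_*K)^{(r)}=\sum_{S\subset\{1,\dots,r\}}P^{(r-|S|+1)}\bigl(\xi_S+\partial_x,(\xi_i)_{i\notin S}\bigr)\,K^{(|S|)}\bigl((\xi_i)_{i\in S}\bigr),
\end{equation}
where $\partial_x$ acts on the last factor.

\paragraph{The polynomials $G_j$.}
Put $G_j(S)=\xi_S^j-\sum_{i\in S}\xi_i^j$, also written as a function of the $\xi_i$, $i\in S$. Let $\Delta=\xi_1^2+\xi_1\xi_2+\xi_2^2$. For $j\geq2$ we have $G_j(\xi_1,\xi_2)=t_j\widehat G_j$, where $\widehat G_j$ is coprime to $\xi_1\xi_2\xi_{12}\Delta$ and
\[
t_j=\begin{cases}\xi_1\xi_2,& j\text{ even},\\ \xi_1\xi_2\xi_{12},& j\equiv3\pmod 6,\\ \xi_1\xi_2\xi_{12}\Delta,& j\equiv5\pmod 6,\\ \xi_1\xi_2\xi_{12}\Delta^2,& j\equiv1\pmod 6.\end{cases}
\]
Beukers' theorem \cite{beu}, see also \cite{sw}, states that \emph{the polynomials $\widehat G_j$, $j\geq2$, are pairwise coprime}.

\paragraph{Formal series.}
We write $P\sim K$ if $P-K$ lies in the image of $D$, and call $P$ \emph{conserved} if $D_tP\sim0$. The residue of a formal series $\sum_{j\leq d}l_jD^j$ is $l_{-1}$. By Adler's theorem, the residue of a commutator is $\sim0$.

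\paragraph{Changes of variables.}
Let $X_x>0$ and $V=X_{xxx}/(2X_x)-3X_{xx}^2/(4X_x^2)$. Then $X_x^{-1/2}$ and $XX_x^{-1/2}$ solve $y_{xx}+Vy=0$, and locally every $V(t,x)$ arises from some $X$. The operator $\mathcal B=X_x^3(X_x^{-1}D)^5\circ X_x^2$ is monic and kills all products of four solutions. It is therefore the classical fourth symmetric power of $D^2+V$:
\begin{equation}\label{bol}
\mathcal B=D^5+20VD^3+30V_xD^2+(18V_{xx}+64V^2)D+4V_{xxx}+64VV_x.
\end{equation}
Take \eqref{tr} with
\begin{equation}\label{sp}
A=\kappa(t)X_x^{-3},\qquad B=0,\qquad \dot T=a\kappa^{5/3},\qquad \kappa>0,\quad a=\mathrm{const}\neq0.
\end{equation}
By the chain rule, equation \eqref{kd} for $\tilde u(\tilde t,\tilde x)$ is then equivalent to
\begin{equation}\label{orbit}
u_t=a\mathcal B(u^{-2/3})+\theta u_x+(3\theta_x-\dot\kappa/\kappa)u,\qquad \theta=X_t/X_x.
\end{equation}

\section{Proof of the main result}
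In Theorem~\ref{t1}, (ii) implies (i) because point symmetries have order at most $N$. We prove that (i) implies (iii) in Sections \ref{s1}--\ref{s4}, and that (iii) implies (ii) in Section~\ref{s5}.

\subsection{Polynomiality}\label{s1}
Subtracting $\tau(t)F$ from a symmetry gives a solution of
\begin{equation}\label{det}
Q_t+Q_*F-F_*Q=R,\qquad R=-\partial_t(\tau F).
\end{equation}

\begin{lemma}\label{l1}
Let $Q$ be a solution of \eqref{det} of order at most $k$, where $k\geq1$. Then $Q\in\PP_k$. If $k\geq2$, then $\partial Q/\partial u_k=c_k(t)|g|^{k/N}$.
\end{lemma}

\begin{proof}
Put $q_j=\partial Q/\partial u_j$. The Fr\'echet derivative of \eqref{det} is
\begin{equation}\label{lin}
D_t(Q_*)-[F_*,Q_*]=\bigl(g_uQ-\partial_t(\tau g)\bigr)D^N+\text{terms of lower order}.
\end{equation}
For $j\geq1$, the coefficient of $D^{j+N-1}$ on the left is $jq_jDg-NgDq_j$ plus terms containing the $q_i$ with $i>j$. These further terms are absent for $j=k$, and they lie in $\PP_{k-j+1}$ if $q_i\in\PP_{k-i}$ for all $i>j$. Moreover,
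\[
jq_jDg-NgDq_j=-Ng|g|^{j/N}D\bigl(|g|^{-j/N}q_j\bigr).
\]
This gives the formula for $q_k$. By \eqref{int} and descending induction it also gives $q_j\in\PP_{k-j}$ for $j\geq2$.

Thus $Q$ is an element of $\PP_k$ plus a function $\varphi(t,x,u,u_1)$. The coefficient of $D^N$ now gives $\varphi_{u_1}Dg-NgD\varphi_{u_1}-g_u\varphi\in\PP_k$. Differentiating in $u_2$ we get $\varphi_{u_1u_1}\in\PP_{k-2}$, so $\varphi\in\PP_k$.
\end{proof}

Assume (i). If the higher symmetry has order $N$, then by Lemma~\ref{l1} we can lower its order by subtracting some $\tau(t)F$. Otherwise we take $\tau=0$. The result cannot have order at most one, since it would then lie in $\PP_1$. After shrinking $I_t$ we therefore have a solution $Q\in\PP_k$ of \eqref{det} with
\begin{equation}\label{k}
k\geq2,\qquad k\neq N,\qquad q_k\neq0\text{ everywhere},\qquad \tau=0\text{ if }k>N.
\end{equation}
Being polynomial, $Q$ satisfies \eqref{det} for all values of $u_1,u_2,\dots$

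\subsection{Resonance conditions}\label{s2}
We have $F^{(r)}=\sum_j(\xi_{1\dots r}+\partial_x)^j\partial_u^rf_j$. Its degree $M_r$ is the largest $j$ with $\partial_u^rf_j\not\equiv0$, or $-\infty$ if there is none. Hence $N=M_1\geq M_2\geq\dots$, and $M_2\geq0$ by nonlinearity. Shrinking $U$, we may assume for $r=2,3,4$ that $\partial_u^rf_{M_r}$ vanishes nowhere if $M_r\geq0$.

Fix $s\in\{2,3,4\}$ and a point of $U$. For $2\leq r\leq s$ put
\[
\lambda=\min_{2\leq j\leq s}\frac{N-M_j}{j-1},\qquad
\alpha_r=\begin{cases}\partial_u^rf_{M_r}&\text{if }M_r=N-(r-1)\lambda,\\0&\text{otherwise.}\end{cases}
\]
At least one of the numbers $\alpha_2,\dots,\alpha_s$ is nonzero. For nonempty $S\subset\{1,\dots,s\}$ define rational functions by $\phi_{\{i\}}=1$ and, for $|S|\geq2$,
\begin{equation}\label{W}
W_S=\sum_\pi\alpha_{|\pi|}\,\xi_S^{M_{|\pi|}}\prod_{C\in\pi}\phi_C,\qquad \phi_S=-\frac{W_S}{g\,G_N(S)}.
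\end{equation}
Here $\pi$ runs over the partitions of $S$ into $|\pi|\geq2$ blocks, and terms with $\alpha_{|\pi|}=0$ are omitted. The next lemma adapts the resonance argument of Zakharov and Schulman \cite{zs} to our setting.

\begin{lemma}\label{l2}
For $S=\{1,\dots,s\}$ we have $G_k(S)W_S=G_N(S)\widetilde W$, where $\widetilde W$ is a polynomial in the $\xi_i$ and the $\phi_C$ with $C\subsetneq S$.
\end{lemma}

\begin{proof}
For $r\geq1$ put $\nu_r=\lambda\min(r-1,s-1)$. This sequence is nondecreasing, $\nu_i+\nu_j\geq\nu_{i+j-1}$, and $M_r\leq N-\nu_r$. Let
\[
\delta=\max_{r\geq1}\bigl(\deg Q^{(r)}+\nu_r-k\bigr).
\]
The maximum exists because $\deg Q^{(r)}\leq k$, and the term with $r=1$ is zero.

Suppose that $\delta>0$, and let $r\geq2$ be the least index at which it is attained. Compute the $r$th symbol of \eqref{det} using \eqref{comp}.
\begin{itemize}
\item The term $Q_t^{(r)}$ and the term containing $F^{(0)}$ have degree at most $k-\nu_r+\delta$.
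\item The term $R^{(r)}$ and the term containing $Q^{(0)}$ have degree at most $N-\nu_r$.
\item The terms containing $Q^{(i)}$ with $1\leq i<r$ have degree less than $N+k-\nu_r+\delta$.
\end{itemize}
So the part of degree $N+k-\nu_r+\delta$ is $-gG_N(\xi_1,\dots,\xi_r)$ times the leading part of $Q^{(r)}$. This is nonzero, a contradiction. Hence $\delta=0$.

For $1\leq r\leq s$ take, at the fixed point, the homogeneous parts of $F^{(r)}$ and $Q^{(r)}$ of degrees $N-\nu_r$ and $k-\nu_r$ respectively. They are the symbols at $v=0$ of polynomials $\bar F,\bar Q$ in $v,v_1,v_2,\dots$ of degree at most $s$, with constant coefficients and no constant term. The parts of degree $N+k-\nu_r$ of the symbols of \eqref{det} say that $\bar Q_*\bar F-\bar F_*\bar Q$ has no terms of degree at most $s$ in $v,v_1,\dots$

Take generic $\xi_1,\dots,\xi_s$ and commuting variables $\epsilon_1,\dots,\epsilon_s$ with $\epsilon_i^2=0$. By \eqref{W}, the function
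\[
v=\sum_{\emptyset\neq C\subset S}\phi_C\prod_{i\in C}\epsilon_i\exp(\xi_ix+g\xi_i^Nt+q_k\xi_i^kz)
\]
solves $v_t=\bar F[v]$. Therefore $\psi=v_z-\bar Q[v]$ solves $\psi_t=\bar F_*[v]\psi$. The function $\psi$ has the same form as $v$, with coefficients $\psi_C$ that vanish for $|C|=1$. A minimal $C$ with $\psi_C\neq0$ would give $G_N(C)\psi_C=0$, so $\psi=0$. The equality $\psi_S=0$ expresses $q_kG_k(S)\phi_S$ as a polynomial in the $\xi_i$ and the $\phi_C$ with $C\subsetneq S$. This is the assertion.
\end{proof}

Call $\xi\in\mathbb C^s$ \emph{admissible} if $G_N(C)\neq0$ for all $C\subsetneq S$ with $|C|\geq2$. By Lemma~\ref{l2},
\begin{equation}\label{test}
W_S=0\quad\text{at every admissible point with } G_N(S)=0\neq G_k(S).
\end{equation}

\subsection{The order and the leading coefficient}\label{s3}
Write $M=M_2$.

\paragraph{Step 1: $s=2$.}
By Lemma~\ref{l2}, $G_N(\xi_1,\xi_2)$ divides $\xi_{12}^MG_k(\xi_1,\xi_2)$. Since $k\neq N$, Beukers' theorem shows that $\widehat G_N$ is constant. For $N\geq4$ this means $N=5$ or $N=7$. Comparing the powers of $\Delta$, we are left with
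\begin{equation}\label{Nk}
N=5,\quad k\equiv\pm1\ (\mathrm{mod}\ 6),\quad k\geq7,\qquad\text{or}\qquad N=7,\quad k=6l+1,\quad l\geq2.
\end{equation}

\paragraph{Step 2: $s=3$.}
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $\xi_1,\xi_2,\xi_3$, and normalize $e_1=1$. Then
\begin{equation}\label{W3}
W_{123}=\alpha_3-\frac{\alpha_2^2}{g}\sum_{i<j}\frac{\xi_{ij}^M}{G_N(\xi_i,\xi_j)}.
\end{equation}
The four numbers $\xi_1,\xi_2,\xi_3,-1$ have elementary symmetric functions $E_1=0$, $E_2=e_2-1$, $E_3=e_3-e_2$, $E_4=-e_3$. For odd $j$ their $j$th power sum $p_j$ equals $-G_j(\xi_1,\xi_2,\xi_3)$. Waring's formula reads
\begin{equation}\label{war}
p_j=j\sum_{2i_2+3i_3+4i_4=j}\frac{(i_2+i_3+i_4-1)!}{i_2!\,i_3!\,i_4!}(-E_2)^{i_2}E_3^{i_3}(-E_4)^{i_4}.
\end{equation}
In particular $p_5=-5E_2E_3$ and $p_7=7E_3(E_2^2-E_4)$. Note also that $\Delta=-E_2-\xi_3$.

\emph{Let $N=7$.} Take $e_2=1-y$ and $e_3=-y^2$, so that $p_7=0$. By \eqref{war}, $p_k=-k(l-1)y^2+O(y^3)$, so $p_k$ is a nonzero polynomial in $y$. The $\xi_i$ are the roots of $\chi(z)=z^3-z^2+(1-y)z+y^2$, and
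\[
G_7(\xi_1,\xi_2)=-\frac{7y^2(1-\xi_3)(y-\xi_3)^2}{\xi_3},\qquad \chi(1)=y^2-y+1,\qquad \chi(y)=y(y^2-y+1).
\]
Thus \eqref{test} applies for all but finitely many $y\in\mathbb C$ and gives
\[
7g\alpha_3y^2+\alpha_2^2\sum_{i=1}^3\frac{\xi_i(1-\xi_i)^{M-1}}{(y-\xi_i)^2}=0.
\]
At $y_0=e^{\pi\mathrm i/3}$ the roots are $y_0$, $1$ and $-y_0$. They are distinct, hence analytic in $y$ near $y_0$. Both $\chi(y)$ and $\chi(1)$ have a simple zero at $y_0$. So the first root contributes a double pole to the sum, the second at most a simple pole, and the third no pole. Hence $\alpha_2=0$ and then $\alpha_3=0$, which is impossible.

\emph{Let $N=5$.} Take $e_2=1$ and $e_3=y>1$, so that $p_5=0$. Every integer $k\geq7$ has the form $3i_3+4i_4$ with $i_3,i_4\geq0$, so $p_k>0$ by \eqref{war}. Further, $G_5(\xi_i,\xi_j)=-5y\xi_{ij}$, and the three numbers $\xi_{ij}$ are the roots of $z^3-2z^2+2z+y-1$. They are nonzero, so the point is admissible. Their power sums $\pi_d$ are
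\[
\pi_{-1}=\frac2{1-y},\quad \pi_0=3,\quad \pi_1=2,\quad \pi_2=0,\quad \pi_3=-1-3y,\quad \pi_4=-8y.
\]
By \eqref{test} and \eqref{W3}, $5g\alpha_3y+\alpha_2^2\pi_{M-1}=0$ for all $y>1$. Since $\alpha_2$ and $\alpha_3$ are not both zero, $\alpha_2\neq0$, and there are two possibilities:
\begin{itemize}
\item[(A)] $M=5$, so that $\lambda=0$, and $5gg_{uu}=8g_u^2\neq0$;
\item[(B)] $M=3$, so that $\lambda=2$, and $\alpha_3=0$, that is, $M_3\leq0$.
\end{itemize}

\paragraph{Step 3: $s=4$ excludes (B).}
Let $\mathcal Z\subset\mathbb{CP}^3$ be the surface $G_5(\xi_1,\dots,\xi_4)=0$. At a singular point, the five numbers $\xi_1,\dots,\xi_4,-\xi_{1234}$ would have equal fourth powers and zero sum. But five fourth roots of unity cannot sum to zero. So $\mathcal Z$ is smooth and hence irreducible.

Its generic point is admissible, since each $G_5(C)$ with $C$ proper omits a variable. Also $G_k\not\equiv0$ on $\mathcal Z$, as we see by adjoining $\xi_4=0$ to the points of Step~2. By \eqref{test} and continuity, $W_{1234}$ vanishes at all admissible points of $\mathcal Z$.

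If $M_4=0$, then $\lambda=5/3$, $\alpha_2=\alpha_3=0$ and $W_{1234}=\alpha_4\neq0$, a contradiction. Otherwise $M_4=-\infty$, $\lambda=2$ and $\alpha_3=\alpha_4=0$. Up to a nonzero constant factor we may then compute with $\alpha_2=g=1$:
\[
\xi_{1234}^{-3}W_{1234}=\phi_{123}+\phi_{124}+\phi_{134}+\phi_{234}+\phi_{12}\phi_{34}+\phi_{13}\phi_{24}+\phi_{14}\phi_{23},
\]
where
\[
\phi_{ij}=\phi(\xi_i,\xi_j)=-\frac{\xi_{ij}^3}{G_5(\xi_i,\xi_j)},\qquad
\phi_{ijl}=-\frac{\xi_{ijl}^3(\phi_{ij}+\phi_{il}+\phi_{jl})}{G_5(\xi_i,\xi_j,\xi_l)}.
\]
We use the identities
\[
G_5(2,-2+\varepsilon,z)=5(z^4-16)\varepsilon+O(\varepsilon^2),\qquad
\phi(2,z)+\phi(-2,z)=-\frac{2(z^2+4)}{5(z^4+4z^2+16)}.
\]
Put $\xi_1=2$, $\xi_2=-2+\varepsilon$ and $\xi_{34}=-1$. The equation of $\mathcal Z$ becomes
\[
G_5(\xi_3,-1-\xi_3)=-G_5(2,-2+\varepsilon,-1)=75\varepsilon+O(\varepsilon^2).
\]
The left side has a simple zero at $\zeta=e^{2\pi\mathrm i/3}$. We thus get an analytic curve on $\mathcal Z$ with $(\xi_3,\xi_4)\to(\zeta,\zeta^2)$ as $\varepsilon\to0$, whose points are admissible for small $\varepsilon\neq0$. Along it $\phi_{12}=O(\varepsilon^2)$ and $\phi_{34}=1/(75\varepsilon)+O(1)$, while the other $\phi_{ij}$ are bounded. Modulo bounded terms,
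\[
\phi_{123}+\phi_{124}=\sum_{z=\zeta,\zeta^2}\frac{2z^3}{25(z^6-64)\varepsilon}=-\frac4{1575\,\varepsilon},
\]
\[
\phi_{134}+\phi_{234}=\bigl(\phi(2,-1)+\phi(-2,-1)\bigr)\phi_{34}=-\frac2{1575\,\varepsilon}.
\]
So $W_{1234}$ is unbounded along the curve, a contradiction. Therefore $N=5$ and (A) holds on $U$.

\subsection{The terms of lower order}\label{s4}
Condition (A) says that $|g|^{-3/5}$ is a nonconstant affine function of $u$. By a transformation \eqref{tr} we can therefore achieve $u>0$ and $f_5=w:=u^{-2/3}$. Here and below we shrink the domain when necessary and absorb terms that depend only on $t,x$ into $f_0$. Put $\rho=u^{1/3}$ and $w_j=D^jw$.

Since $k\geq7$, the function $Q$ is a symmetry. By Lemma~\ref{l1}, the formal series $L=Q_*^{1/k}$ has leading term $\gamma(t)\rho^{-1}D$ with $\gamma\neq0$. A transformation \eqref{sp} with $X=x$, $a=1$, $\kappa=|\gamma|^{-3}$, followed by a change of sign of $Q$ if needed, gives $\gamma=1$. Transformations \eqref{sp} with $\kappa=a=1$ preserve these normalizations.

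The map $\nabla=D_t-[F_*,\cdot\,]$ is a derivation. By \eqref{lin}, $\nabla(L^k)=g_uQD^5+\cdots$, so
\begin{equation}\label{nabla}
\nabla L=k^{-1}\rho^{k-1}g_uQ\,D^{6-k}+\cdots.
\end{equation}
Hence $\nabla(L^{-1})$ has order at most $-3$. By Adler's theorem, $\rho=\res L^{-1}$ is conserved.

We now take $w$ as the dependent variable when forming symbols; this does not change the spaces $\PP_d$. By \eqref{int} and the formula for $(DP)^{(r)}$, we have the following test.
\begin{itemize}
\item[(T)] If $P\in\PP_d$, $d\geq1$, and $P\sim0$, then the part of degree $d$ of $P^{(r)}$ vanishes for $\xi_{1\dots r}=0$.
\end{itemize}

\paragraph{The first density.}
We have
\[
0\sim3D_t\rho=wF\sim f_4w_4-f_3w_3+f_2w_2-f_1w_1+f_0w.
\]
Test (T) with $d=4$, $r=2$ gives $\partial_wf_4=0$, so we may take $f_4=0$. With $d=r=3$ it gives $\partial_w^2f_3=0$, so we may take $f_3=20V(t,x)w$. By \eqref{bol}, a transformation \eqref{sp} with $\kappa=a=1$ then makes $f_3=0$. In the new variables, (T) with $d=r=2$ lets us take $f_2=0$. Since $ww_5\sim0$, we obtain from \eqref{int}
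\begin{equation}\label{h}
\rho_t=\tfrac13ww_5+Dh(t,x,\rho)
\end{equation}
for some function $h$.

\paragraph{The second density.}
Let $\Lambda=(D^5\circ\rho^{-5})^{1/5}$. The operator $F_*+\frac23\Lambda^5$ has order at most one, so by \eqref{nabla} the same is true of $[\Lambda^5,L]=[\Lambda^5,L-\Lambda]$. The coefficients of $D^4$ and $D^3$ in this commutator give
\[
L=\Lambda+\beta_0(t)+\beta(t)\Lambda^{-1}+\text{terms of order at most }{-2}.
\]
To find $\res\Lambda$, put $v=1/\rho$ and $\partial=vD$, and apply \eqref{bol} to a change of variable with $\partial x=v$. This gives
\[
v^3\Lambda^5\circ v^{-3}=\partial^5+20V\partial^3+\cdots,\qquad V=\tfrac12vv_{xx}-\tfrac14v_x^2.
\]
Therefore $\res\Lambda=4V/v\sim-H$, where $H=v_x^2/v=\rho^{-3}\rho_x^2$, and $\res L\sim-H+\beta\rho$.

By \eqref{nabla}, $D_t\res L\sim0$ if $k>7$, and $D_t\res L\sim\frac{10}{63}wQ$ if $k=7$. The function $wQ=3\rho_*Q$ is conserved, because a symmetry maps conserved densities to conserved densities. So in both cases
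\[
J=D_tH-\dot\beta\rho\quad\text{is conserved.}
\]

We compute $J$ from \eqref{h} and the variational derivative
\[
\frac{\delta H}{\delta\rho}=3\rho^{-4}\rho_x^2-2\rho^{-3}\rho_{xx}=w_2-\frac{3w_1^2}{4w}.
\]
The term $\frac13ww_5$ contributes nothing, since $ww_2w_5\sim\frac32w_1w_3^2$ and $w_1^2w_5\sim2w_1w_3^2$. Integrating the rest by parts, with subscripts on $h$ denoting partial derivatives, we get
\begin{equation}\label{J}
J\sim\rho^{-3}h_{\rho\rho}\rho_x^3+3(\rho^{-3}h_{x\rho}-\rho^{-4}h_x)\rho_x^2+2\rho^{-3}h_{xx}\rho_x-\dot\beta\rho.
\end{equation}

\begin{lemma}\label{l3}
Suppose that $\psi(t,x,w)w_1^d$ plus terms of lower weight is conserved by \eqref{h}. Then $\psi=0$ if $d=3$; $2w\psi_w+3\psi=0$ if $d=2$; and $(w^{5/2}\psi_w)_{ww}=0$ if $d=0$.
\end{lemma}

\begin{proof}
We have $w_t=-\frac23w^{5/2}w_5$ modulo $\PP_1$. By (T), the part of weight $d+5$ of $w^{5/2}w_5\,\delta(\psi w_1^d)/\delta w$ has a third symbol that vanishes for $e_1=0$. On that plane
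\[
\sum\xi_i^2=-2e_2,\qquad \sum\xi_i^4=2e_2^2,\qquad \sum\xi_i^5=-5e_2e_3,\qquad \sum\xi_i^7=7e_2^2e_3.
\]
For $d=3$ this part is $-w^{5/2}(6\psi w_1w_2+2\psi_ww_1^3)w_5$, with symbol $-30w^{5/2}\psi e_2e_3^2$. For $d=2$ it is $-w^{5/2}(2\psi w_2+\psi_ww_1^2)w_5$, with symbol
\[
-\bigl(6(w^{5/2}\psi)_w+4w^{5/2}\psi_w\bigr)e_2^2e_3=-5w^{3/2}(2w\psi_w+3\psi)e_2^2e_3.
\]
For $d=0$ it is $w^{5/2}\psi_ww_5$, with symbol $-5(w^{5/2}\psi_w)_{ww}e_2e_3$.
\end{proof}

We apply Lemma~\ref{l3} to \eqref{J} three times. With $d=3$ it gives $h=\theta(t,x)\rho+h^0(t,x)$. The leading term of \eqref{J} is then $-\frac34h^0_xw^{-1}w_1^2$, so $d=2$ gives $h^0_x=0$. Now $J\sim2\theta_{xxx}w^{1/2}-\dot\beta w^{-1/2}$, and $d=0$ gives $\theta_{xxx}=0$. Equation \eqref{h} has become
\[
u_t=D^5(u^{-2/3})+\theta u_x+3\theta_xu,\qquad \theta_{xxx}=0.
\]
Solve $X_t=\theta X_x$ with $X(t_0,x)=x$. The characteristics obey a Riccati equation, so $X$ is fractional linear in $x$ and the corresponding $V$ is zero. Our equation is thus \eqref{orbit} with $\kappa=a=1$, and it is equivalent to \eqref{kd}. This proves (iii).

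\subsection{The hierarchy of \eqref{kd}}\label{s5}
Transformations \eqref{tr} preserve the order of a symmetry, so it remains to show that \eqref{kd} has symmetries of arbitrarily high order. This is known, and we recall the Lax construction \cite{ko,dp} for completeness.

Let $\mathcal L=u^{-1}D^3$, let $k\geq5$ be odd, and let $\mathcal A_k$ be the sum of the terms of order at least two in $\mathcal L^{k/3}$. Since $\mathcal L^\dagger=-D^3\mathcal LD^{-3}$, the series $\mathcal L^{k/3}D^{-3}$ is self-adjoint and so has zero residue. Hence $\mathcal A_k=\mathcal C_kD^3$ with a self-adjoint differential operator $\mathcal C_k$.

The commutator $[\mathcal A_k,\mathcal L]=[\mathcal A_k-\mathcal L^{k/3},\mathcal L]$ has order at most three and is right divisible by $D^3$. So $\mathcal L_{t_k}=[\mathcal A_k,\mathcal L]$ is a scalar equation $u_{t_k}=K_k$ with $K_k\in\PP_k$, where
\begin{equation}\label{Kk}
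K_k=D^3\mathcal C_k\circ u-u\,\mathcal C_kD^3
\end{equation}
as operators. The series of order at most one form a Lie algebra, whence $\partial_{t_k}\mathcal A_l-\partial_{t_l}\mathcal A_k=[\mathcal A_k,\mathcal A_l]$. Thus the flows commute.

For $k=5$, the operator $\mathcal C_5$ is $D\circ u^{-5/3}D$ plus a function. Hence $\mathcal C_5\circ u=wD^2-\frac12w_1D+\omega$ for some $\omega$. Applying \eqref{Kk} to $1$ and to $x$ gives $K_5=D^3\omega$ and $3D^2\omega=\frac12w_4$. So $K_5=\frac16w_5$, and all the $K_k$ are symmetries of \eqref{kd}.

Finally, linearize the Lax equation at $u=1$. It shows that $K_k^{(1)}(\xi)$ is congruent to $(z+\xi)^k-z^k$ modulo $(z+\xi)^3-z^3$, as a polynomial in $z$. Setting $z=\xi/(\zeta-1)$ gives $K_k^{(1)}=(\zeta^k-1)(\zeta-1)^{-k}\xi^k$ at $u=1$. Thus $K_k$ has order $k$ whenever $k\equiv\pm1\pmod6$. Theorem~\ref{t1} is proved.

\subsection{Proofs of Theorem~\ref{t2} and Corollary~\ref{cor}}
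Suppose that \eqref{tr} takes an autonomous equation to \eqref{kd} on some box. We may assume $X_x>0$, since \eqref{kd} is invariant under $(t,x)\mapsto(-t,-x)$. Comparing the coefficients of $u_5$ gives
\[
g(u)=-\tfrac23\dot TX_x^{-5}(Au+B)^{-5/3}.
\]
So $u_*=-B/A$ and $\dot TX_x^{-5}|A|^{-5/3}$ are constants. With $|u-u_*|$ as the new $u$, the transformation has the form \eqref{sp} and the equation is \eqref{orbit}. Autonomy forces $V$, then $\theta$, and then $\dot\kappa/\kappa$ to be constant. By \eqref{bol} we obtain \eqref{aut} with $b=20aV$.

Conversely, every equation \eqref{aut} arises in this way near any point, with $X$ a function of $x+\theta t$ and $\kappa=e^{-\mu t}$. Linear autonomous equations have the symmetries $u_j$, $j\geq1$. This proves the last statement of Theorem~\ref{t2}.

Now let an autonomous equation have a higher symmetry on $U$. By \eqref{k}, after shrinking only $I_t$, it is a higher symmetry on every smaller box. By Theorem~\ref{t1} and the above, the equation is linear or of the form \eqref{aut} near each point of a dense open subset of $I_u$. If $N\neq5$, it is linear on $I_u$ by continuity.

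If $N=5$, then $(|g|^{-3/5})''$ vanishes on a dense set and hence on $I_u$. If $g$ is constant, the form \eqref{aut} cannot occur, so the equation is linear. Otherwise $g=aw'$ on $I_u$, with $w=|u-u_*|^{-2/3}$ and fixed $a$ and $u_*$. By density, $f_4'$, $f_2'$ and $(f_3'/w')'$ vanish on $I_u$, so $b=f_3'/w'$ is constant. Likewise $(f_1-4b^2w/(25a))''$ and $(f_0/(u-u_*))'$ vanish on $I_u$. This proves Theorem~\ref{t2}.

Equation \eqref{kmnp} has the form \eqref{aut} exactly when $p=-2/3$, $u_*=0$, $f=\mu u$ and
\[
bnu^{n-1}=-\tfrac23b_0u^{-5/3},\qquad cmu^{m-1}=-\frac23\cdot\frac{4b_0^2}{25a}\,u^{-5/3}+\theta
\]
for some constants $b_0$ and $\theta$. The cases $b_0\neq0$ and $b_0=0$ give the two alternatives of Corollary~\ref{cor}.

\section{Conclusion}
For $N\geq4$, a single higher symmetry forces an equation \eqref{eq} to be locally linear or equivalent to \eqref{kd}. For every other equation of the class, including all nonlinear fifth-order equations \eqref{kmnp} with integer exponents, finding the generalized symmetries reduces to the classical computation of point symmetries. In particular, the values $p=1$ and $p=-4$ excluded in \cite{vas} give no nonlinear integrable equations. The bound $N\geq4$ cannot be lowered, as the Burgers and KdV equations and the integrable $K(m,n)$ equations of \cite{heer} show.

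\end{document}
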